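\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{de}[thm]{Definition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\CC{\mathcal C}
\def\MM{\mathcal M}
\def\f{\mathfrak f}
\def\e{\mathbf e}
\def\s{\sigma}
\def\NS{\mathrm{NS}}
\begin{document}

\begin{center}
{\Large\bf Vertex operator superalgebras with small Ramond defect}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $V$ be a vertex operator superalgebra of central charge $c$, and let $h_\s$ be the least weight of a $\s$-twisted $V$-module. The defect $\delta(V)=c/8-h_\s$ is constant along the sequence of superalgebras which realizes the 16-fold way for $V$. Under the usual regularity and positivity conditions we classify all $V$ with $\delta(V)\le\frac1{12}$. Up to free fermions there are exactly five, of defects $0,\frac1{20},\frac1{16},\frac1{12},\frac1{12}$. We also prove that if $\delta(V)\le (2+\{2c\})/24$, then the central charge which remains after the free fermions are removed lies in the discrete series of the Virasoro algebra or of the Neveu--Schwarz algebra. We do not assume unitarity or supersymmetry, and we place no bound on the central charge or on the number of modules.
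\end{abstract}

\section{Introduction}

A vertex operator superalgebra $V$ satisfying suitable conditions (A1 and A2 in Section 2) determines a super-modular category $\CC^0_{V_{\bar0}}$. Dong, Ng and Ren \cite{DNR} proved that all 16 minimal modular extensions of this category are obtained by tensoring $V$ with free fermions. Johnson-Freyd and Reutter \cite{JR} have since proved that every super-modular category has a minimal modular extension. It is still unknown which super-modular categories come from vertex operator superalgebras \cite[Question 9.5]{DNR}, and little is known about how the category restricts a superalgebra which realizes it.

Each free fermion adds $\frac12$ to the central charge $c$. It also adds $\frac1{16}$ to the least weight $h_\s$ of a $\s$-twisted (Ramond) module. So the number
$$\delta(V)=\frac c8-h_\s,$$
which we call the \emph{defect}, is the same for all members of the 16-fold way. For a lattice superalgebra $V_L$ of rank $n$, the number $n-8\delta$ is the least norm of a characteristic covector of $L$. Elkies \cite{E} proved that a unimodular lattice has $\delta\ge0$, with equality only for $\Z^n$. H\"ohn \cite{H} proved the corresponding theorem for holomorphic vertex operator superalgebras, that is, when the super-modular category is trivial. Owens and Strle \cite{OS} treated non-unimodular lattices, whose categories are pointed. Their inequality gives $\delta\ge\frac1{12}$ for these lattices, with equality only for $\Z^{n-1}\oplus\sqrt3\Z$.

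In this paper the super-modular category is arbitrary. We write $V$ as the tensor product of free fermions and a superalgebra $U$ with $U_{1/2}=0$. We prove in Theorem \ref{main} that $\delta(V)\le\frac1{12}$ if and only if $U$ is one of the following, where $\NS(c)$ denotes the simple Neveu--Schwarz superalgebra of central charge $c$:
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
U&\C&\NS(\frac7{10})&L(\frac12,0)&\NS(1)&V_{\sqrt3\Z}\\ \hline
\delta(V)&0&\frac1{20}&\frac1{16}&\frac1{12}&\frac1{12}
\end{array}
\end{equation}
In particular $h_\s\le c/8$ always holds, equality characterizes the free fermions, and the least positive defect is $\frac1{20}$.

The classification rests on Theorem \ref{series}, which applies in a larger range. Let $\{x\}$ denote the fractional part of $x$. If $\delta(V)\le(2+\{2c\})/24$, then the central charge of $U$ is
$$1-\frac6{p(p+1)}\qquad\text{or}\qquad\frac32-\frac{12}{p(p+2)}$$
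for an integer $p\ge2$. These are the two discrete series of Friedan, Qiu and Shenker \cite{FQS}. Here both arise from a single inequality for the Ramond weights.

The first step of the proof is to turn the characters into holomorphic modular forms of weight $\frac12$ and to apply the theorem of Serre and Stark \cite{SS}. This idea goes back to Kiritsis \cite{K} for $c=1$. The classification at $c=1$ has recently been carried out in \cite{GR}, and the case $c<1$ is treated in \cite{DZh}. Our central charge is not bounded in advance, and the main work is to bound it. This is done in Proposition \ref{theta}, which describes the forms of weight $\frac12$ that have the least order in their orbit under the theta group.

Our results restrict the possible realizations of a super-modular category (Corollary \ref{cat}). They do not answer the existence question of \cite{DNR}. They also stop short of classifying all defects below $\frac18$; see Remark \ref{limit}.

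The paper is organized as follows. Section 2 fixes the assumptions and notation. In Section 3 we define the defect and separate the free fermions. The forms of weight $\frac12$ are constructed in Section 4, and the required results on theta series are proved in Section 5. We obtain the two discrete series in Section 6 and the classification in Section 7.

\section{Preliminaries}

We follow \cite{DNR} for vertex operator superalgebras and their twisted modules. Thus $V_{\bar0}$ and $V_{\bar1}$ are the sums of the weight spaces $V_n$ with $n\in\Z$ and $n\in\frac12+\Z$ respectively, and $\s$ acts on $V_{\bar r}$ as $(-1)^r$. Throughout the paper $V=\bigoplus_{n\ge0}V_n$ is a simple vertex operator superalgebra of central charge $c$ with $V_{\bar1}\ne0$, subject to the assumptions of \cite{DNR}:

\medskip
A1. \emph{The vertex operator algebra $V_{\bar0}$ is regular and of CFT type.}

A2. \emph{Every irreducible $V$-module other than $V$, and every irreducible $\s$-twisted $V$-module, has positive conformal weight.}
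\medskip

The central charge and all conformal weights are then rational. By A2 the contragredient of $V$ is isomorphic to $V$. So $V$ has a nondegenerate invariant bilinear form, and $L(1)V_1=0$. Let $M^0=V,M^1,\dots,M^r$ be the irreducible $V$-modules, and let $h_0=0,h_1,\dots,h_r$ be their conformal weights. The super-modular category $\CC^0_{V_{\bar0}}$ has the $2(r+1)$ simple objects $M^j_{\bar0},M^j_{\bar1}$.

For $\tau$ in the upper half plane we set $Q=e^{\pi i\tau}$, and we write $\e(x)=e^{2\pi ix}$. An \emph{exponent} of a series $g$ in rational powers of $Q$ is a number $x$ such that $Q^x$ has nonzero coefficient in $g$. The least exponent is denoted by $\ord g$. The character of a module or twisted module $M$ is
$$\chi_M(\tau)=\tr_MQ^{2L(0)-c/12},$$
and we abbreviate $\chi_{M^j}$ to $\chi_j$.

\begin{thm}\label{modular}
(1) There is a unitary matrix $(S_{jk})$ with $\chi_j(-1/\tau)=\sum_kS_{jk}\chi_k(\tau)$. Moreover $\chi_j(\tau+2)=\e(2h_j-c/12)\chi_j(\tau)$.

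(2) Each $\chi_j(1-1/\tau)$ is a linear combination of characters of irreducible $\s$-twisted $V$-modules.

(3) Each $\chi_j$ is holomorphic on the upper half plane and is invariant under a congruence subgroup of $SL_2(\Z)$.
\end{thm}

Parts (1) and (2) are contained in \cite[Corollary 4.3 and Theorem 6.4]{DNR}, which build on \cite{DZ}. Part (3) follows from \cite{DLN}, since $\chi_j$ is the sum of two characters of $V_{\bar0}$.

We need the following facts about the Virasoro algebra \cite{IK,KW,W}. The universal Virasoro vertex operator algebra of central charge $c'$ is simple unless $c'=c_{p,q}=1-6(p-q)^2/pq$ for coprime integers $p,q\ge2$. In that case its only proper nonzero quotient is the rational vertex operator algebra $L(c_{p,q},0)$. As $t\to0^+$, the logarithm of the character at $\tau=it$ is $(\pi+o(1))/12t$ for the universal algebra, and it is $(\pi(1-6/pq)+o(1))/12t$ for $L(c_{p,q},0)$. For $c'=\frac12,\frac7{10},\frac45$, the weights of irreducible $L(c',0)$-modules which lie in $\frac12\Z$ are respectively
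\begin{equation}\label{weights}
\{0,\tfrac12\},\qquad\{0,\tfrac32\},\qquad\{0,3\}.
\end{equation}

The odd part of a simple vertex operator superalgebra is either zero or an irreducible module for the even part. If it is a simple current, then the superalgebra structure is determined up to isomorphism by the even part and this module. For example, $\NS(\frac7{10})$ is the only simple superalgebra of the form $L(\frac7{10},0)\oplus L(\frac7{10},\frac32)$.

\section{Free fermions and the defect}

\begin{de}
Let $h_\s(V)$ be the least conformal weight of an irreducible $\s$-twisted $V$-module. The defect of $V$ is $\delta(V)=c/8-h_\s(V)$.
\end{de}

Let $F^l=V(l,\Z+\frac12)$ be the superalgebra of $l$ free fermions, with $F^0=\C$. It has central charge $l/2$, and its irreducible $\s$-twisted modules have weight $l/16$. Its character is $\f^l$, where
$$\f(\tau)=Q^{-1/24}\prod_{n\ge1}(1+Q^{2n-1})$$
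is the Weber function.

Put $l=\dim V_{1/2}$. The invariant form is nondegenerate on $V_{1/2}$, so this space generates a copy of $F^l$. By the theorem of Goddard and Schwimmer \cite{GS},
$$V\cong F^l\otimes U,$$
where $U$ is the commutant of $F^l$. We call $U$ the \emph{reduced part} of $V$. It is simple, has a nondegenerate invariant form, and satisfies $U_0=\C\mathbf 1$ and $U_{1/2}=0$. It may be purely even. We denote its Virasoro vector by $\omega'$ and its central charge by $c'=c-l/2$.

\begin{lem}\label{values}
(1) The defect is additive under tensor products, and $\delta(F^k\otimes V)=\delta(V)$ for all $k$.

(2) If $U$ is purely even, then $\delta(V)\ge c'/8$.

(3) If $U$ is one of the five algebras in (\ref{table}), then $\delta(V)$ has the value given there.
\end{lem}

\begin{proof}
By \cite[Theorem 3.5]{DNR}, the weights of the irreducible $\s$-twisted modules of a tensor product are the sums of such weights for the two factors. This gives (1).

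If $U$ is purely even, the tensor product of $U$ with an irreducible $\s$-twisted $F^l$-module is a $\s$-twisted $V$-module of lowest weight $l/16$. Hence $h_\s(V)\le l/16$, which is (2).

Equality holds in (2) for $U=\C$ and $U=L(\frac12,0)$, because all modules of these algebras have nonnegative weights. The least Ramond weights of $\NS(\frac7{10})$, $\NS(1)$ and $V_{\sqrt3\Z}$ are $\frac3{80}$, $\frac1{24}$ and $\frac1{24}$. So the remaining values in (3) follow from (1).
\end{proof}

The next lemma uses the growth argument of Dong and Zhang \cite{DZh}.

\begin{lem}\label{growth}
If $c'<1$, then $c'=1-6/p(p+1)$ for an integer $p\ge2$, and $\omega'$ generates $L(c',0)$. If $c'<\frac12$, then $c'=0$ and $U=\C$.
\end{lem}

\begin{proof}
By Theorem \ref{modular} (1) and A2 we have $\chi_0(it)=O(e^{\pi c/12t})$ as $t\to0^+$. Also $\f(it)=\f(i/t)\ge e^{\pi/24t}$. Thus the character $\chi_U=\chi_0/\f^l$ of $U$ satisfies
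$$\chi_U(it)=O(e^{\pi c'/12t}).$$
Since $c'<1$, the subalgebra generated by $\omega'$ is not the universal Virasoro algebra. So it is $L(c_{p,q},0)$ for some $p,q$. The same estimate gives $1-6/pq\le c_{p,q}$, and hence $|p-q|=1$.

If $c'<\frac12$, then $c'=0$. In this case $\omega'=0$, so $U=U_0=\C$.
\end{proof}

\section{Modular invariance}

For a function $g$ on the upper half plane define
$$(Sg)(\tau)=(-i\tau)^{-1/2}g(-1/\tau),\qquad(Tg)(\tau)=g(\tau+1),\qquad R=ST.$$
Then $(Rg)(\tau)=(-i\tau)^{-1/2}g(1-1/\tau)$. By a \emph{word} we mean an element of the group generated by the operators $S$ and $T^2$. The corresponding matrices generate the theta group $\Gamma_\theta$. It consists of the elements of $SL_2(\Z)$ which are congruent modulo 2 to the identity or to $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, and its two cusps are $\infty$ and $1$. We write $W(g)$ for the span of the functions $wg$, where $w$ runs over all words.

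Let $\eta=Q^{1/12}\prod_{n\ge1}(1-Q^{2n})$ and $\theta=\sum_{n\in\Z}Q^{n^2}=\eta\f^2$. Let $\MM$ be the space of holomorphic functions $g$ with the following two properties:
\begin{itemize}
\item $g/\theta$ is invariant under some principal congruence subgroup $\Gamma(N)$;
\item no element of $W(g)$ or of $RW(g)$ has a negative exponent.
\end{itemize}
The second property says that $g$ is holomorphic at every cusp. So $\MM$ is the space of all congruence modular forms of weight $\frac12$.

\begin{de}
A form $g\in\MM$ is minimal of order $\lambda>0$ if
$$g=Q^\lambda(1+a_1Q+a_2Q^2+\cdots)$$
and no element of $W(g)$ has an exponent smaller than $\lambda$.
\end{de}

We now attach such a form to $V$. Put
$$m=\lfloor2c\rfloor+1,\qquad\lambda=\frac{m-2c}{24}=\frac{1-\{2c\}}{24},\qquad a=2-m+l,$$
and $G_j=\eta\,\f^{2-m}\chi_j$ for $0\le j\le r$. Then $a$ is an integer, $0<\lambda\le\frac1{24}$, and
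\begin{equation}\label{cprime}
c'=1-\frac a2-12\lambda.
\end{equation}
Since $\chi_0=\f^l\chi_U$ and $U_{1/2}=0$, we have
\begin{equation}\label{expansion}
G_0=\eta\,\f^a\chi_U=Q^\lambda\Big(1+aQ+\Big(\dim U_1-1+\frac{a(a-1)}2\Big)Q^2+\cdots\Big).
\end{equation}

\begin{prop}\label{form}
Assume that $\delta=\delta(V)\le(2+\{2c\})/24$. Then:

(1) $G_0$ belongs to $\MM$ and is minimal of order $\lambda$.

(2) For every word $w$, the coefficient of $Q^\lambda$ in $wG_0$ has absolute value at most 1.

(3) Every exponent of an element of $RW(G_0)$ is at least $\frac14-2\delta-2\lambda$.
\end{prop}

\begin{proof}
The function $\f$ has no zeros and is invariant under a congruence subgroup. It satisfies $\f(-1/\tau)=\f(\tau)$ and $\f(\tau+2)=\e(-1/24)\f(\tau)$. The function $\f(1-1/\tau)$ is a nonzero multiple of $Q^{1/12}\prod_{n\ge1}(1+Q^{2n})$. Also $S\eta=\eta$ and $T\eta=\e(1/24)\eta$.

It follows from Theorem \ref{modular} (1) that every word transforms the vector $(G_j)$ by a unitary matrix. So $wG_0=\sum_ju_jG_j$ with $\sum_j|u_j|^2=1$. We have $\ord G_j=\lambda+2h_j$, and this exceeds $\lambda$ for $j\ne0$ by A2. Hence $wG_0$ has no exponent below $\lambda$, and its coefficient of $Q^\lambda$ is $u_0$. This proves (2).

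By Theorem \ref{modular} (2),
$$\ord RG_j\ge\frac1{12}+\frac{2-m}{12}+2h_\s(V)-\frac c{12}=\frac14-2\delta-2\lambda.$$
This proves (3). The hypothesis says exactly that the right side is nonnegative. Finally $G_0/\theta=\f^{-m}\chi_0$ is invariant under a congruence subgroup by Theorem \ref{modular} (3). So (1) holds.
\end{proof}

\section{Unary theta series}

This section does not involve $V$. For an even positive integer $N$ and an even function $\phi$ on $\Z/N\Z$, set
$$\theta_\phi=\sum_{n\in\Z}\phi(n)Q^{n^2/N}.$$
The map $\phi\mapsto\theta_\phi$ is injective, and we denote its image by $\Theta_N$. Note that $\Theta_N\subset\Theta_{Nd^2}$ for every positive integer $d$.

The theorem of Serre and Stark \cite{SS} states that every modular form of weight $\frac12$ on $\Gamma_1(4N)$ is a linear combination of series $\sum_n\psi(n)e^{2\pi itn^2\tau}$, where $t$ is a positive integer and $\psi$ is an even Dirichlet character. If $g\in\MM$ and $g/\theta$ is invariant under $\Gamma(N)$, then $g(2N\tau)$ is a form on $\Gamma_1(4N^2)$. So every $g\in\MM$ can be written as
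\begin{equation}\label{ss}
g=g_1+\dots+g_s,\qquad g_j\in\Theta_{N_j},
\end{equation}
where $N_j/N_k$ is not a rational square for $j\ne k$.

By Poisson summation $S\theta_\phi=\theta_{S\phi}$ and $T\theta_\phi=\theta_{T\phi}$, where
$$(S\phi)(n)=\frac1{\sqrt N}\sum_{k\bmod N}\phi(k)\e(-kn/N),\qquad(T\phi)(n)=\e(n^2/2N)\phi(n).$$
These operators define the Weil representation on the functions on $\Z/N\Z$. We recall its standard properties \cite{N,St}. It is a unitary projective representation of $SL_2(\Z/2N\Z)$. Up to scalars, the diagonal matrices act by the operators $(m_u\phi)(n)=\phi(un)$, where $u$ is a unit. Let $N=\prod_pN_p$ be the factorization into prime powers. Under $\Z/N\Z=\prod_p\Z/N_p\Z$ the representation is the tensor product of projective representations of the groups $SL_2(\Z/(2N)_p\Z)$. We write $w_p$ for the factor at $p$ of an operator $w$, and let it act as the identity on the other factors. The operator $S_p$ is the Fourier transform on $\Z/N_p\Z$ with respect to a primitive additive character.

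Let $H$ be the group generated by the words and the scalars of absolute value 1. Membership in $\Gamma_\theta$ is a condition modulo 2. Hence, by the Chinese remainder theorem, $H$ contains the following operators:
\begin{equation}\label{inH}
m_u\ \text{ for all units }u;\qquad w_p\ \text{ for all words }w\text{ and all }p;\qquad T_p\ \text{ for odd }p.
\end{equation}
The \emph{support} of a space of functions on $\Z/N\Z$ is the set of integers at which some member of the space is nonzero. If the space is stable under all $m_u$, then $n$ lies in the support if and only if $\gcd(n,N)$ does. We write $v_p$ for the $p$-adic valuation.

\begin{lem}\label{divisor}
Let $X$ be the support of an $H$-stable space of functions on $\Z/N\Z$. Then every positive $n\in X$ has a positive divisor $d\in X$ such that $d^2$ divides $N$.
\end{lem}

\begin{proof}
Let $d$ be the least positive divisor of $\gcd(n,N)$ which lies in $X$. Suppose that $2v>k$ for some prime $p$, where $v=v_p(d)$ and $k=v_p(N)$. Choose $\phi$ in the space with $\phi(d)\ne0$. Let $\alpha$ be the nonzero function on $\Z/p^k\Z$ obtained from $\phi$ by fixing the components away from $p$ to be those of $d$. The same restriction of $S_p\phi$ is the Fourier transform of $\alpha$.

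By the minimality of $d$, both $\alpha$ and its Fourier transform vanish outside $p^v\Z/p^k\Z$. The second condition implies that $\alpha$ has period $p^{k-v}$. Since $k-v<v$, this contradicts the first.
\end{proof}

\begin{prop}\label{theta}
Let $g\in\MM$ be minimal of order $\lambda$. Then $\lambda=1/M$ for a positive integer $M$, and the following hold.

(1) There is an even function $\psi$ on $\Z/M\Z$ such that
$$g=\frac12\sum_{k\in\Z}\psi(k)Q^{k^2/M}.$$
We have $\psi(1)=1$, and $\psi(k)=0$ unless $k^2\equiv1\pmod M$.

(2) If $k$ is prime to $M$, there is a word $w$ such that the coefficient of $Q^\lambda$ in $wg$ has absolute value $|\psi(k)|$.

(3) The least positive exponent occurring in $RW(g)$ is $4^i/4M$ for some $i\in\{0,1,2,3\}$. If $M$ is odd, then $i=0$. If $i=3$, then $M\equiv8\pmod{16}$.
\end{prop}

\begin{proof}
(1) Write $g$ as in (\ref{ss}). Each $\Theta_{N_j}$ is stable under words, and different spaces $\Theta_{N_j}$ have no positive exponent in common. So every positive exponent of $wg_j$ is an exponent of $wg$, and is therefore at least $\lambda$. Apply Lemma \ref{divisor} to the spaces $W(g_j)$. It shows that every exponent of $g$ has the form $k^2/M'$, where $k$ and $M'$ are positive integers and $1/M'\ge\lambda$.

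For the exponent $\lambda$ this forces $k=1$. Thus $\lambda=1/M$ for an integer $M$. Any exponent of $g$ is $(1+bM)/M$ for an integer $b\ge0$, and this fraction is in lowest terms. If it equals $k^2/M'$ with $M'\le M$, then $M'=M$. So all the exponents of $g$ lie in a single square class. A nonzero element of $\Theta_{N_j}$ has a positive exponent, so only one $g_j$ is nonzero. We conclude that $g=\theta_\phi\in\Theta_N$ with $N=Md^2$, and that $\phi$ is supported on the integers $dk$ with $k^2\equiv1\pmod M$.

It remains to prove that $\phi$ has period $Md$. Suppose not. Then there is a prime $p$ such that $\phi$ is not invariant under translation by the $p$-component of $Md$. Hence $S_p\phi$ is nonzero at a positive integer $n$ with $v_p(n)<v_p(d)$. The operator $S_p$ does not affect the other components. So $v_\ell(n)=v_\ell(d)$ for every prime $\ell\ne p$ dividing $M$. By Lemma \ref{divisor} there is a divisor $d'$ of $n$ such that $M'=N/d'^2$ is an integer and $1/M'$ is an exponent of an element of $W(g)$. Comparing valuations, we see that $p^2M$ divides $M'$. This contradicts the minimality of $g$, and (1) follows with $\psi(k)=2\phi(dk)$.

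For the rest of the proof we take $N=4M$. Then $g=\theta_\phi$, where $\phi(2k)=\frac12\psi(k)$ and $\phi$ vanishes on odd integers. We identify $W=W(g)$ with the span of $H\phi$.

(2) Choose a unit $u$ modulo $4M$ with $u\equiv k\pmod M$. By (\ref{inH}) the operator $m_u$ is a word times a scalar of absolute value 1. The coefficient of $Q^{1/M}$ in $\theta_{m_u\phi}$ is $\psi(k)$.

(3) Every element of $W$ has the form $g'=\sum_k\psi'(k)Q^{k^2/M}$ with $\psi'$ even and of period $M$, since $S$ and $T^2$ preserve the space of such series. The function $\beta'(k)=\psi'(k)\e(k^2/2M)$ has period $2M$, and
\begin{equation}\label{poisson}
Rg'=\frac1{\sqrt{4M}}\sum_{n\in\Z}\Big(\sum_{k\bmod2M}\beta'(k)\e(-kn/2M)\Big)Q^{n^2/4M}.
\end{equation}
So the support $X$ of $RW$ is invariant under translation by $2M$. Let $i$ be the least 2-adic valuation of a nonzero element of $X$. Then $2^i$ divides $2M$.

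We claim that $2^i\in X$. We have $m_uST=ST^vm_{u^{-1}}$ for an odd integer $v$, and $T^vW=TW$. Thus $RW$ is stable under all $m_u$. Choose $n$ with $v_2(n)=i$ and a word $w$ such that $(Rw\phi)(n)\ne0$. By (\ref{inH}), the function
$$R_2w_2\phi=R\Big(\prod_{p\ \mathrm{odd}}R_p^{-1}\Big)w_2\phi$$
belongs to $RW$. The function $Rw\phi$ is obtained from it by operators acting only on the odd components. So $R_2w_2\phi$ is nonzero at some $n'$ with the same 2-component as $n$. The odd components of $n'$ are units, because this is true on the support of $\phi$. Hence $\gcd(n',4M)=2^i$, which proves the claim. It follows that the least positive exponent in $RW$ is $4^i/4M$.

Now put $h=2M/2^i$ and $\beta(k)=\psi(k)\e(k^2/2M)$. By (\ref{poisson}) the Fourier transform of $\beta$ is supported on $2^i\Z$, so $\beta$ has period $h$. Therefore $\psi(1\pm h)\ne0$, and (1) gives
$$h^2+2h\equiv h^2-2h\equiv0\pmod M.$$
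In particular $M$ divides $4h$, so $i\le3$. If $i=3$, then $h=M/4$, and the congruences say that $M/16+1/2$ is an integer. That is, $M\equiv8\pmod{16}$. If $M$ is odd, then $\beta(k+M)=-\beta(k)$. So $h$ does not divide $M$, and $i=0$.
\end{proof}

\section{The discrete series}

We return to $V$ and the notation of Section 4.

\begin{thm}\label{series}
Let $V$ satisfy A1--A2, and assume that $\delta(V)\le(2+\{2c\})/24$. Then $M=24/(1-\{2c\})$ is an integer, and one of the following holds:

(1) $a=1$, $M=24$ and $U=\C$.

(2) $a=0$, $M=2p(p+1)$ and $c'=1-\dfrac6{p(p+1)}$ for an integer $p\ge3$.

(3) $a=-1$, $M=p(p+2)$ and $c'=\dfrac32-\dfrac{12}{p(p+2)}$ for an integer $p\ge4$.
\end{thm}

\begin{proof}
By Proposition \ref{form} (1) we can apply Proposition \ref{theta} to $G_0$. So $M=1/\lambda$ is an integer, $M\ge24$, and $G_0=\frac12\sum_k\psi(k)Q^{k^2/M}$. Propositions \ref{form} (2) and \ref{theta} (2) give
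\begin{equation}\label{bound}
|\psi(k)|\le1\qquad\text{for all }k.
\end{equation}
By (\ref{expansion}), the integer $a$ is the coefficient of $Q^{(M+1)/M}$ in $G_0$. Hence either $a=0$, or $a=\pm1$ and $M+1$ is a square.

If $a=1$, then $c'=\frac12-12/M$ by (\ref{cprime}). Lemma \ref{growth} gives $U=\C$ and $M=24$. If $a=0$, then $c'=1-12/M$, and (2) follows from Lemma \ref{growth}. If $a=-1$, write $M+1=(p+1)^2$. Then (3) follows from (\ref{cprime}).
\end{proof}

\begin{rem}\label{limit}\rm
Every central charge in the theorem occurs. For $c'$ as in (2), take $V=F^1\otimes L(c',0)$, whose defect is $c'/8$. For $c'$ as in (3), take $V=\NS(c')$; here the hypothesis is the usual inequality $h_\s\ge c'/24$ for unitary Ramond modules.

The hypothesis cannot be replaced by $\delta(V)<\frac18$. Indeed $L(\frac12,0)\otimes\NS(\frac7{10})$ has defect $\frac9{80}$ and $c'=\frac65$, which lies in neither series. We do not know the complete list of superalgebras with $\frac1{12}<\delta(V)<\frac18$.
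\end{rem}

\section{Superalgebras of defect at most $1/12$}

Until Theorem \ref{main} we assume that $\delta(V)\le\frac1{12}$. Then Theorem \ref{series} applies, whatever the value of $c$. Let $M$, $\psi$ and $i$ be attached to $G_0$ by Proposition \ref{theta}.

\begin{lem}\label{level}
If $M>24$, then the least exponent occurring in $RW(G_0)$ is $4^i/4M$, and $M\le24+3\cdot4^i$. In particular $M\le27$ if $M$ is odd. If $M>72$, then $i=3$, $M\le216$ and $M\equiv8\pmod{16}$.
\end{lem}

\begin{proof}
By Proposition \ref{form} (3), every exponent in $RW(G_0)$ is at least $\frac1{12}-\frac2M$. This number is positive. So Proposition \ref{theta} (3) identifies the least exponent, and
$$\frac{4^i}{4M}\ge\frac1{12}-\frac2M.$$
This is the asserted inequality. The remaining statements follow from the restrictions on $i$ in Proposition \ref{theta} (3).
\end{proof}

\begin{lem}\label{azero}
If $a=0$, then $U$ is isomorphic to $L(\frac12,0)$ or $\NS(\frac7{10})$.
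\end{lem}

\begin{proof}
Here $M=2p(p+1)$ with $p\ge3$. For $p=6,7,8,9$ we get $M=84,112,144,180$, and none of these is congruent to 8 modulo 16. For $p\ge10$ we have $M>216$. So $p\le5$ by Lemma \ref{level}, and $c'\in\{\frac12,\frac7{10},\frac45\}$. By Lemma \ref{growth}, $U$ is a direct sum of irreducible $L(c',0)$-modules with the weights listed in (\ref{weights}). The weight 0 occurs exactly once.

If $c'=\frac12$, then $U=L(\frac12,0)$ since $U_{1/2}=0$. In the other two cases $c'/8>\frac1{12}$, so $U_{\bar1}\ne0$ by Lemma \ref{values} (2). This excludes $c'=\frac45$. If $c'=\frac7{10}$, then $U_{\bar0}=L(\frac7{10},0)$, and the irreducible $U_{\bar0}$-module $U_{\bar1}$ is $L(\frac7{10},\frac32)$. Thus $U\cong\NS(\frac7{10})$.
\end{proof}

\begin{lem}\label{mtwentyfour}
If $a=-1$, then $M=24$ and $c'=1$.
\end{lem}

\begin{proof}
Suppose that $M>24$. Since $M+1$ is a square, Lemma \ref{level} and Proposition \ref{theta} (3) leave only
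$$(M,i)=(48,2),\ (120,3),\ (168,3).$$
The least exponent in $RW(G_0)$ is then $\frac1{12}$, $\frac2{15}$ or $\frac2{21}$. In each case it is at least $\frac1{12}$, which is the order of $\f(1-1/\tau)$.

Put $g=G_0/\f$. We have $W(g)=\f^{-1}W(G_0)$. So $g$ belongs to $\MM$ and is minimal of order $\frac1M+\frac1{24}=\frac1{M'}$, where $M'=16$, $20$ or $21$. As $M'+1$ is not a square, Proposition \ref{theta} (1) shows that the coefficient of $Q^{1+1/M'}$ in $g$ is zero. But this coefficient is $a-1=-2$ by (\ref{expansion}), a contradiction. Hence $M=24$, and $c'=1$ by (\ref{cprime}).
\end{proof}

\begin{lem}\label{cone}
If $a=-1$, then $U$ is isomorphic to $\NS(1)$ or $V_{\sqrt3\Z}$.
\end{lem}

\begin{proof}
By Lemma \ref{mtwentyfour}, the function $\psi$ is supported on the classes $\pm1,\pm5,\pm7,\pm11$ modulo 24. Put $d=\dim U_1$. From (\ref{expansion}) we get $\psi(1)=1$, $\psi(5)=-1$ and $\psi(7)=d$. So $d\le1$ by (\ref{bound}). The constant term of $SG_0$ is a nonzero multiple of $\sum_{k\bmod24}\psi(k)$, and it vanishes by minimality. Thus $\psi(11)=-d$. Expanding $\chi_U=G_0\f/\eta$ gives
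$$Q^{1/12}\chi_U=1+dQ^2+(d+1)Q^3+(d+1)Q^4+\cdots.$$

Suppose that $d=0$. Then $U_1=0$, $U_2=\C\omega'$, and $U_{3/2}$ is spanned by a primary vector $v$ of nonzero norm. Normalize $v$ so that $v_2v=\frac23\mathbf 1$. We have $v_1v=0$, and the invariance of the bilinear form gives $v_0v=2\omega'$. So $v$ generates a quotient of the universal Neveu--Schwarz superalgebra of central charge 1, and this subalgebra of $U$ maps onto $\NS(1)$. On the other hand
$$\chi_U=\frac{\f}{\eta}\sum_{j\in\Z}\Big(Q^{(24j+1)^2/24}-Q^{(24j+5)^2/24}\Big),$$
which is the character of $\NS(1)$ \cite{GKO}. Hence $U\cong\NS(1)$.

Suppose that $d=1$. Choose $J\in U_1$ with $J_1J=\mathbf 1$. The space $U_2$ has dimension 2, so it is spanned by $J_{-1}J$ and $J_{-2}\mathbf 1$. The conditions $L(0)J=J$ and $L(1)J=0$ give $\omega'=\frac12J_{-1}J$. On the space of highest weight vectors for the Heisenberg algebra of $J$ we therefore have $J_0^2=2L(0)$. It follows that $J_0$ is semisimple, that its eigenvalues $\alpha$ satisfy $\alpha^2\in\Z_{\ge0}$, and that its kernel is the Heisenberg vertex operator algebra.

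Since $U$ is simple and has a nondegenerate invariant form, the eigenvalues of $J_0$ form a group $L$. The vectors of $U_{3/2}$ are highest weight vectors, so $\sqrt3\in L$. For $\alpha\in L$ both $\alpha^2$ and $(\alpha+\sqrt3)^2$ are integers, and this forces $\alpha\in\sqrt3\Z$. Thus $L=\sqrt3\Z$. By the characterization of lattice vertex operator algebras \cite{LX}, $U_{\bar0}\cong V_{2\sqrt3\Z}$. The odd part is the simple current $V_{2\sqrt3\Z+\sqrt3}$, and so $U\cong V_{\sqrt3\Z}$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let $V$ be a vertex operator superalgebra satisfying A1--A2. Then $\delta(V)\le\frac1{12}$ if and only if $V\cong F^l\otimes U$, where $U$ is one of
$$\C,\qquad\NS(\tfrac7{10}),\qquad L(\tfrac12,0),\qquad\NS(1),\qquad V_{\sqrt3\Z}.$$
The defects are $0,\frac1{20},\frac1{16},\frac1{12},\frac1{12}$ respectively. In particular $h_\s(V)\le c/8$, with equality if and only if $V\cong F^{2c}$. For every other $V$ we have the sharp bound $h_\s(V)\le c/8-1/20$.
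\end{thm}

\begin{proof}
Suppose that $\delta(V)\le\frac1{12}$. By Theorem \ref{series} we have $a\in\{1,0,-1\}$, and $U=\C$ if $a=1$. Lemmas \ref{azero} and \ref{cone} determine $U$ in the other two cases. The converse and the values of the defect are given by Lemma \ref{values} (3). The last two assertions follow at once.
\end{proof}

We finish with the consequences for realizations of a given category $\CC=\CC^0_{V_{\bar0}}$. The Gauss sum of the category of $V_{\bar0}$-modules has phase $\e(c/8)$ \cite{DLN}. The Gauss sums of the 16 minimal modular extensions of $\CC$ differ by 16th roots of unity \cite[proof of Theorem 10.3]{DNR}. So the number $\varepsilon(\CC)=\{2c\}$ depends only on $\CC$.

\begin{coro}\label{cat}
Let $\CC$ be a super-modular category, and let $V$ be any vertex operator superalgebra satisfying A1--A2 with $\CC^0_{V_{\bar0}}$ equivalent to $\CC$.

(1) If $\CC$ has more than 8 simple objects, then $c>8h_\s(V)+\frac23$.

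(2) If $24/(1-\varepsilon(\CC))$ is not an integer of the form $2p(p+1)$ or $p(p+2)$, then $c>8h_\s(V)+(2+\varepsilon(\CC))/3$.
\end{coro}

\begin{proof}
The five algebras in Theorem \ref{main} have $1,2,3,4,3$ irreducible modules respectively, and tensoring with $F^l$ does not change these numbers. So the corresponding super-modular categories have at most 8 simple objects. This gives (1). Part (2) follows from Theorem \ref{series}.
\end{proof}

\end{document}
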